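\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{rmk}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{lm}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\title{Estimation of all the Shapley effects at polylogarithmic cost and the price of input dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shapley effects share the variance of a model output among $p$ inputs, which may be dependent. With $N$ evaluations of a bounded model, the best known bound at the Monte-Carlo rate on the sum of their quadratic risks is of order $p/N$. We construct an estimator for which this sum is $O(\Lambda\log^5p/N)$, with no smoothness or sparsity assumption on the model. Here $\Lambda$ measures the dependence between the inputs. It is at most one for independent inputs and at most the condition number for a Gaussian copula. For categorical inputs with a bounded number of values, the sum is $O(\log^3p/N)$ whatever the dependence. We then prove that the rate $\Lambda/N$ is optimal up to logarithmic factors, among all adaptive algorithms, when $1\le\Lambda\le\min(p^{1/2},N^{1/3})$.
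\end{abstract}

\section{Introduction}

Global sensitivity analysis asks how much each random input $X_1,\dots,X_p$ of a computer code $f$ contributes to the variability of its output. For independent inputs, the usual answer is given by the indices of Sobol \cite{sobol}. The Shapley effects, which Owen \cite{owen14} derived from the value of a cooperative game \cite{shapley}, remain a non-negative allocation of the variance when the inputs are dependent \cite{song,owenprieur}. Their drawback is their cost, since each of them involves $2^p$ conditional variances.

Song, Nelson and Staum \cite{song} estimate them by sampling permutations of the inputs, following \cite{castro}. Goda \cite{goda} reduces the cost of one permutation to $p+1$ evaluations of $f$, and Hirono and Goda \cite{hirono} extend his coupling to dependent inputs. Broto, Bachoc and Depecker \cite{bbd} sum over subsets instead (see also \cite{plischke}). They raise the problem of minimizing the sum of the variances of the $p$ estimators for a given number $N$ of evaluations, and they solve it within their family of estimators. When the elementary variances are of order one, the optimum in their Proposition 3 is of order $p/N$. The guarantees in Euclidean norm for the Shapley value of a general game also require a number of evaluations at least linear in $p$ \cite{liyu,musco,adalina}. Lower bounds are known for exact computation \cite{uribarri}, but we know of none showing that the estimation of the Shapley effects must cost a power of $p$.

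In this article, we consider the problem of \cite{bbd} over all algorithms. We find that the cost is governed by the dependence between the inputs, and that for a given level of dependence their number matters only through logarithms. The dependence is measured by a coefficient $\Lambda$, a weighted version of the spectral independence constant of \cite{alo}.

First, we construct an estimator of the $p$ unnormalized Shapley effects whose quadratic risks sum to $O(\Lambda\log^5p/N)$ for every measurable $f$ bounded by one (Theorem \ref{th_main}). It uses the same conditional samples as \cite{song,bbd}, its design is drawn before any evaluation, and it does not require the value of $\Lambda$. Thus a Euclidean error $\varepsilon$ is reached with $O(\Lambda\varepsilon^{-2}\log^5p)$ evaluations, which for large $p$ can be far fewer than the number of inputs. The main step is an identity showing that $\Lambda$ controls the second differences of $u\mapsto\E(f(\bX)|\bX_u)$. For independent inputs, and for categorical inputs with arbitrary dependence, we obtain sharper bounds (Theorem \ref{th_special}).

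Then, we show that the factor $\Lambda$ is necessary. For $1\le\Lambda\le\min(p^{1/2},N^{1/3})$, there is an input distribution for which every algorithm has a risk of order at least $\Lambda/(N\log^6N)$, even if it knows the distribution and chooses its points adaptively (Theorem \ref{th_lower}). This gives the minimax risk in this range up to logarithmic factors. We do not determine it for larger $\Lambda$.

Several of our tools come from earlier work. We use the multilinear extension of a game \cite{gowen}, and the fact that one random coalition is informative about all the Banzhaf values at once \cite{wangjia}. Our multilevel step is in the spirit of \cite{giles,gileshaji}. For independent uniform bits, the unnormalized Shapley effects are the normalized influences of Iyer, Tal and Whitmeyer \cite{itw}. These authors approximate them within a constant factor by squared first-order coefficients of random restrictions. That is the closest earlier idea to our decomposition, which is exact and holds under dependence.

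Section \ref{sec_shapley} gives the framework and the dependence coefficient. Section \ref{sec_squares} treats the simultaneous estimation of many squared conditional expectations, and Section \ref{sec_window} writes the Shapley effects in that form. The upper bounds are stated in Section \ref{sec_estimators} and the lower bound in Section \ref{sec_lower}. Section \ref{sec_conclusion} concludes. The proofs are gathered in the appendix.

\section{The Shapley effects}\label{sec_shapley}

\subsection{Framework}

Let $p\ge2$, let $\bX=(X_1,\dots,X_p)$ have distribution $\PP_\bX$ on a product of Polish spaces, and let $Y=f(\bX)$ with $f\in L^2(\PP_\bX)$. For $u\subset[1:p]:=\{1,\dots,p\}$, we write $\bX_u=(X_i)_{i\in u}$ and $-u=[1:p]\setminus u$, and we abbreviate $\{i\}$ to $i$. The symbol $\|\cdot\|$ is the norm of $L^2(\PP_\bX)$ for functions and the Euclidean norm for vectors. The letters $C$ and $c$ stand for positive universal constants that may change from line to line.

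Let $V_u:=\V(\E(Y|\bX_u))$ and
\[
\theta_i:=\sum_{u\subset-i}\omega_u(V_{u\cup i}-V_u),\qquad
\omega_u:=\frac1p\binom{p-1}{|u|}^{-1}=\int_0^1t^{|u|}(1-t)^{p-1-|u|}\,dt .
\]
The $\theta_i$ are non-negative and sum to $\V(Y)$. The Shapley effects are $\eta_i=\theta_i/\V(Y)$. Since $\V(Y)$ is estimated by plain Monte-Carlo, we work with $\theta=\theta(f)=(\theta_1,\dots,\theta_p)$. The risk of an estimator $\widehat\theta$ is $\E\|\widehat\theta-\theta\|^2$, and its cost is the number of evaluations of $f$.

\begin{assumption}\label{as_main}
We have $|f|\le1$. For every $u\subset[1:p]$ and every $\mathbf{x}_u$, we can sample from the distribution of $\bX$ given $\bX_u=\mathbf{x}_u$.
\end{assumption}

\subsection{The dependence coefficient}

Let $P_u$ be the conditional expectation given $\bX_u$, seen as an orthogonal projection of $L^2(\PP_\bX)$. For $u\subsetneq[1:p]$, let $\lambda_u$ be the norm of the positive operator
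\[
A_u:=\sum_{i\notin u}(P_{u\cup i}-P_u).
\]
Equivalently, $\lambda_u$ is the smallest constant such that, for all models $f$,
\[
\sum_{i\notin u}(V_{u\cup i}-V_u)\le\lambda_u\,(\V(Y)-V_u).
\]
For instance, $\lambda_\emptyset$ is the largest possible sum of the first-order Sobol indices. A uniform bound on the $\lambda_u$ is known as spectral independence in the study of Gibbs samplers \cite{alo}. We only need the smaller quantity
\[
\Lambda_\bX:=\max_{u\subsetneq[1:p]}\frac{|u|+1}{p}\,\lambda_u .
\]
It is always at most $p$. It does not change when each input is transformed by a bimeasurable bijection.

\begin{prop}\label{pr_examples}
\begin{enumerate}
\item If $\PP_\bX$ has a density with values in $[C_{\inf},C_{\sup}]\subset(0,\infty)$ with respect to a product probability measure, then $\Lambda_\bX\le C_{\sup}/C_{\inf}$. In particular, $\Lambda_\bX\le1$ for independent inputs.
\item If $\bX$ has density $e^{-\Phi}$ on $\mathbb{R}^p$, with $\alpha I\preceq\nabla^2\Phi\preceq\kappa\alpha I$ for some $\alpha>0$, then $\Lambda_\bX\le\kappa$. In particular, $\Lambda_\bX\le\kappa$ for continuous inputs with a Gaussian copula whose correlation matrix has condition number $\kappa$.
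\item If $\bX$ is Gaussian with all correlations equal to $\rho\in[0,1)$, then $\Lambda_\bX\le1$.
\item If $X_i=(W_T)_{T\ni i}$, where the $W_T$ are independent and indexed by subsets $T\subset[1:p]$ of size at most $s$, then $\Lambda_\bX\le s$.
\end{enumerate}
\end{prop}

\section{Estimation of squared conditional expectations}\label{sec_squares}

A sum of $p$ variances of order $1/N$ is of order $p/N$. To do better, the estimator of a small quantity must have a small variance. This is possible for a square: an error $\delta$ on $b$ causes an error of about $2b\delta$ on $b^2$. We use this in a double Monte-Carlo setting.

\begin{assumption}\label{as_nested}
An outer random variable $O$ can be sampled at no cost. Given $O$, independent copies of a finite-dimensional vector $\bZ=(Z_i)_i$ can be sampled at a cost of at most $2$ each, and $\E(Z_i^2|O)\le1$ for all $i$. The weight $w\ge0$ is a known bounded function of $O$.
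\end{assumption}

We let $b_i:=\E(Z_i|O)$ and we want to estimate all the $\mu_i:=\E(wb_i^2)$. The appropriate inner sample size is about $b_i^{-2}$, which is unknown and depends on $i$ and $O$. We thus use several sizes. Fix an integer $J\ge1$, let $K:=24J+1$, and consider the following variables, built from one draw of $O$ and from conditionally independent copies of $\bZ$.
\begin{enumerate}
\item For $0\le j<J$, compute $K$ empirical means, each of $2^j$ copies of $\bZ$. Let $m_{j,i}$ be the median of their $i$-th coordinates.
\item Let $\tau_i$ be the first $j<J$ such that $|m_{j,i}|>4\cdot2^{-j/2}$, with $\tau_i:=J$ if there is none.
\item For $0\le j\le J$, let $\bZ'_j$ and $\bZ''_j$ be two more empirical means, each of $2^j$ new copies, and let $T_{j,i}:=w\,\one_{\tau_i=j}\,Z'_{j,i}Z''_{j,i}$.
\end{enumerate}
The vector $T_j=(T_{j,i})_i$ involves no median of level larger than $j$, so it can be sampled at a cost of at most $6K2^j$. Let
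\[
N':=\frac{N}{6K(J+1)},\qquad N_j:=\lfloor2^{-j}N'\rfloor .
\]
For each $j\le J$ with $N_j\ge1$, we average $N_j$ copies of $T_j$. All these copies are independent, each with its own draw of $O$. The multilevel estimator $\widehat\mu$ is the sum of these averages. Its cost is at most $N$.

\begin{prop}\label{pr_squares}
Under Assumption \ref{as_nested}, for all $N\ge1$ and all $i$,
\[
\E\big[(\widehat\mu_i-\mu_i)^2\big]\le\frac{CJ^2}{N}\,\E\big[w^2(b_i^2+2^{-J})\big].
\]
If $N'\ge2^J$, then $\widehat\mu$ is unbiased.
\end{prop}

It remains to find $(O,\bZ,w)$ such that $\mu=\theta$ and such that $\sum_i\E(w^2b_i^2)$ is small.

\section{The window procedure}\label{sec_window}

\subsection{The Shapley effects as mean squares}

Let $G(u):=\E(Y|\bX_u)$ and $D_iG(u):=G(u\cup i)-G(u\setminus i)$. Let $\bU$ be uniform on $[0,1]^p$ and independent of $\bX$, and let $S_t:=\{j:U_j<t\}$. Since $\E[(D_iG(u))^2]=V_{u\cup i}-V_{u\setminus i}$, the integral form of $\omega_u$ gives
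\begin{equation}\label{eq_owen}
\theta_i=\int_0^1\E\big[(D_iG(S_t))^2\big]\,dt .
\end{equation}
A direct measurement of $D_iG(S_t)$ concerns one input only. To measure many inputs together, we randomize all those whose time $U_j$ is close to $t$. Let $\epsilon_1,\dots,\epsilon_p$ be independent uniform signs, independent of $(\bX,\bU)$. For $t\in(0,1)$ and $h\ge0$, let $\bar t:=\min(t,1-t)$ and
\begin{gather*}
I_{t,h}:=\{j:|U_j-t|\le h\},\qquad S_{t,h}:=\{j:U_j<t-h\}\cup\{j\in I_{t,h}:\epsilon_j=1\},\\
\beta_i(t,h):=\one_{h\le\bar t}\;\E\big(D_iG(S_{t,h})\,\big|\,\bX,\bU\big).
\end{gather*}
We call $I_{t,h}$ the window. The variable $\beta_i(t,h)$ is a function of $\bX$ and $\bU_{-i}$, and $\beta_i(t,0)=D_iG(S_t)$ almost surely.

Given $(\bX,\bU)$, draw the signs, then draw $\bX'$ from the input distribution conditioned to agree with $\bX$ on $S_{t,h}$, and let $Z_i^{t,h}:=\one_{h\le\bar t}\,\epsilon_if(\bX')$. Then
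\begin{equation}\label{eq_measure}
\E\big(Z_i^{t,h}\,\big|\,\bX,\bU\big)=\tfrac12\beta_i(t,h)\qquad\text{for all }i\in I_{t,h}.
\end{equation}
So one evaluation of $f$ measures $\beta_i(t,h)$ for all the inputs in the window.

\subsection{Control of the second differences}

A narrow window contains few inputs, while a wide window makes $\beta_i(t,h)$ differ from $D_iG(S_t)$. This difference is governed by
\[
\gamma(t):=\sum_{i\ne j}\E\big[(D_iD_jG(S_t))^2\big].
\]
Although $\gamma(t)$ has $p(p-1)$ terms, it satisfies a bound in which the dimension does not appear.

\begin{prop}\label{pr_identity}
For every input distribution and every $f\in L^2(\PP_\bX)$,
\[
\V(Y)+\int_0^1t(1-t)\gamma(t)\,dt=2\sum_{u\subsetneq[1:p]}\frac{|u|+1}{p+1}\,\omega_u\|A_uf\|^2\le2\Lambda_\bX\V(Y).
\]
\end{prop}

In particular, $\Lambda_\bX\ge1/2$ unless $\bX$ is constant.

\subsection{Choice of the windows}

We telescope over dyadic widths. Let $L:=\lceil\log_2p\rceil+1$, let $h_\ell:=2^{-\ell}$ for $0\le\ell<L$, and let $h_L:=0$. Let $c_\ell:=2h_\ell$ for $1\le\ell<L$ and $c_L:=1/p$. Define a probability density on $(0,1)$ by
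\[
\psi(t):=\frac{1}{H\max(\bar t,1/p)},\qquad H:=2+2\log(p/2).
\]
The window procedure is the following.
\begin{enumerate}
\item Draw independently $\bX$, $\bU$, a time $t$ with density $\psi$ and a level $\ell$ uniform on $[1:L]$.
\item If $\ell=L$, replace one uniformly chosen coordinate of $\bU$ by $t$.
\item Let $O:=(t,\ell,\bX,\bU)$ and $w:=16L/(\psi(t)c_\ell)$.
\item Given $O$, draw $\bZ^{t,h_\ell}$ and $\bZ^{t,h_{\ell-1}}$ independently, and let
\[
Z_i:=\tfrac12\big(Z_i^{t,h_\ell}-Z_i^{t,h_{\ell-1}}\big)\one_{i\in I_{t,h_\ell}} .
\]
\end{enumerate}

\begin{prop}\label{pr_window}
Under Assumption \ref{as_main}, the window procedure satisfies Assumption \ref{as_nested} with $w\le8LHp$. Moreover, $\E(wb_i^2)=\theta_i$ for all $i$, and
\[
\sum_{i=1}^p\E(w^2b_i^2)\le64L^2H\Lambda_\bX\V(Y).
\]
\end{prop}

\section{Estimators of the Shapley effects}\label{sec_estimators}

\subsection{General inputs}

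\begin{theorem}\label{th_main}
Let $\widehat\theta$ be the multilevel estimator with $J=6L$, applied to the window procedure. Under Assumption \ref{as_main}, for all $N\ge1$, its cost is at most $N$ and
\[
\sum_{i=1}^p\E\big[(\widehat\theta_i-\theta_i)^2\big]\le\frac{C\log^5p}{N}\Big(\Lambda_\bX\V(Y)+\frac1p\Big).
\]
For fixed $p$, it is unbiased when $N$ is large enough.
\end{theorem}

The points at which $f$ is evaluated do not depend on $f$, so the evaluations can be run in parallel.

\begin{rmk}
Some dependence on $p$ is necessary. If $\bX$ is uniform on $\{-1,1\}^p$ and $f$ is an unknown coordinate function, then each evaluation gives one bit, and a constant accuracy already requires of order $\log p$ evaluations.
\end{rmk}

\begin{rmk}
Outputs with light tails can be truncated. Each $\theta_i$ is a non-negative quadratic form, so two applications of the Cauchy--Schwarz inequality give
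\begin{equation}\label{eq_lip}
\sum_i|\theta_i(f)-\theta_i(g)|\le\sum_i\sqrt{\theta_i(f-g)\,\theta_i(f+g)}\le\|f-g\|\,\|f+g\| .
\end{equation}
If $\E(e^{Y^2})\le2$ and $N\ge2$, a truncation at level $C\sqrt{\log N}$ thus gives a risk at most $C\Lambda_\bX\log^5p\,\log^2N/N$. This covers the linear Gaussian model.
\end{rmk}

\subsection{Independent inputs and categorical inputs}

In two cases, a single window suffices or none is needed, and we can bound the risk of each coordinate.

\begin{theorem}\label{th_special}
Let Assumption \ref{as_main} hold and let $N\ge1$.
\begin{enumerate}
\item If the inputs are independent, there is an estimator of cost at most $N$ such that, for all $i$,
\[
\E\big[(\widehat\theta_i-\theta_i)^2\big]\le\frac{C\log^3p}{N}\Big(\theta_i+\frac1p\Big).
\]
\item If each input takes at most $q$ values and the probabilities $\PP(X_i=a|\bX_u)$ are known, there is an estimator of cost at most $N$ such that, for all $i$,
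\[
\E\big[(\widehat\theta_i-\theta_i)^2\big]\le\frac{Cq\log^3(pq)}{N}\Big(\theta_i+\frac1p\Big).
\]
\end{enumerate}
\end{theorem}

The factors $\theta_i+1/p$ sum to at most $2$. The second item makes no assumption on the dependence between the inputs.

\section{Lower bound}\label{sec_lower}

We now allow any randomized algorithm that knows $\PP_\bX$ and evaluates $f$ at no more than $N$ points. Each point may depend on the values observed before.

\begin{theorem}\label{th_lower}
Let $p,N\ge2$ and $1\le\Lambda\le\min(p^{1/2},N^{1/3})$. There is an input distribution with finite support and with $\Lambda_\bX\le\Lambda$ such that, for every algorithm,
\[
\sup_{|f|\le1}\E\|\widehat\theta-\theta(f)\|^2\ge\frac{c\,\Lambda}{N\log^6N}.
\]
\end{theorem}

The inputs in the proof are those of Proposition \ref{pr_examples}(4), which is the replicated secret sharing scheme of \cite{ito}. The model is a sum of about $\Lambda/\log\Lambda$ nested Gaussian layers, as in Derrida's generalized random energy model \cite{derrida}. When the inputs are revealed in random order, these layers become known one after the other. A hidden parameter decides which inputs tend to complete a layer, and so it moves a fixed fraction of the variance between the inputs. However, it changes the covariance of any two evaluations by at most the variance of one layer. We show that the information gained by each evaluation is then of order $1/\Lambda$, up to logarithms, however the point is chosen.

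Theorems \ref{th_main} and \ref{th_lower} give the order of the minimax risk
\[
\mathcal R(N,p,\Lambda):=\sup_{\PP_\bX:\,\Lambda_\bX\le\Lambda}\ \inf_{\widehat\theta}\ \sup_{|f|\le1}\E\|\widehat\theta-\theta(f)\|^2 .
\]

\begin{corol}
For $p,N\ge2$ and $1\le\Lambda\le\min(p^{1/2},N^{1/3})$,
\[
\frac{c}{\log^6N}\,\frac\Lambda N\le\mathcal R(N,p,\Lambda)\le C\log^5p\;\frac\Lambda N .
\]
\end{corol}

With no restriction on the inputs, the minimax risk is therefore at least $\min(p^{1/2}/N,N^{-2/3})$, up to logarithms. So a bound of the form $\log^Cp/N$ cannot hold for all distributions. For comparison, the sampling scheme of Li and Yu \cite{liyu}, followed by a projection, gives the next bound.

\begin{prop}\label{pr_generic}
Under Assumption \ref{as_main}, there is an estimator of cost at most $N$ with risk at most $C\min\big(p/N,\sqrt{\log(pN)/N}\big)$.
\end{prop}

\section{Conclusion}\label{sec_conclusion}

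We studied the smallest total quadratic risk with which the Shapley effects can be estimated from $N$ evaluations of a bounded model. We showed that it is at most $\Lambda/N$, up to logarithmic factors, and that no adaptive algorithm does better when $\Lambda\le\min(p^{1/2},N^{1/3})$. For independent, well-conditioned log-concave or binary inputs, all the Shapley effects together thus cost as much as one Monte-Carlo mean, up to a power of $\log p$.

Two questions remain. We did not optimize the constants or the logarithms, and we make no claim of a numerical gain for moderate $p$. It would be useful to develop a practical version of the window procedure. Also, for unrestricted inputs in high dimension, the cost of an error $\varepsilon$ lies between $\varepsilon^{-3}$ and $\varepsilon^{-4}$, up to logarithms, and we do not know the exponent.

\appendix

\section{Proofs for the upper bounds: Theorems \ref{th_main} and \ref{th_special}}

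\begin{proof}[Proof of Proposition \ref{pr_squares}]
We fix $i$ and drop it from the notation. Note that $|b|\le1$. Given $O$, the variables $\tau$, $Z'_j$ and $Z''_j$ are independent, so that
\[
\E(T_j)=\E\big(wb^2\one_{\tau=j}\big),\qquad \E(T_j^2)\le\E\big[w^2(b^2+2^{-j})^2\one_{\tau=j}\big].
\]
Hence the bias of $\widehat\mu$ is $-\E(wb^2\one_{2^\tau>N'})$. It vanishes if $N'\ge2^J$, and its square is at most $\E(w^22^\tau b^4)/N'$. When $N_j\ge1$, we have $N_j\ge2^{-j-1}N'$. So the variance is at most $(2/N')\sum_j2^j\E(T_j^2)$, and
\begin{equation}\label{eq_mse}
\E\big[(\widehat\mu-\mu)^2\big]\le\frac5{N'}\,\E\big[w^2(2^\tau b^4+2^{-\tau})\big].
\end{equation}

We now work conditionally on $O$. By Chebyshev's inequality, a mean of $2^j$ copies is within $2\cdot2^{-j/2}$ of $b$ with probability at least $3/4$. By Hoeffding's inequality, the event
\[
\Omega_0:=\big\{|m_j-b|\le2\cdot2^{-j/2}\text{ for all }j<J\big\}
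\]
has probability at least $1-Je^{-K/8}\ge1-4^{-J}$.

Suppose that $\Omega_0$ holds. If $\tau<J$, then $|b|>2\cdot2^{-\tau/2}$. So $2^{-\tau}\le b^2+2^{-J}$ in all cases. If $\tau>0$, the test failed at level $\tau-1$, so that $|b|\le6\cdot2^{-(\tau-1)/2}$. So $2^\tau b^2\le72$ in all cases. Outside $\Omega_0$, we use $2^\tau b^4+2^{-\tau}\le2^{J+1}$. This gives
\[
\E\big(2^\tau b^4+2^{-\tau}\,\big|\,O\big)\le73b^2+3\cdot2^{-J},
\]
and we conclude with \eqref{eq_mse}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr_identity}]
Let $v(t):=\E(V_{S_t})$ and $\pi_u(t):=t^{|u|}(1-t)^{p-1-|u|}$. The polynomial $v$ is the multilinear extension of $u\mapsto V_u$, restricted to the diagonal. Hence
\begin{align*}
v'(t)&=\sum_i\E\big[(D_iG(S_t))^2\big]=\sum_{u\subsetneq[1:p]}\pi_u(t)\langle f,A_uf\rangle,\\
(1-t)v''(t)&=\sum_{u\subsetneq[1:p]}\pi_u(t)\sum_{i,j\notin u,\ i\ne j}\big(V_{u\cup i\cup j}-V_{u\cup i}-V_{u\cup j}+V_u\big).
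\end{align*}
Fix $u$ and distinct $i,j\notin u$. Let $\Delta:=G(u\cup i\cup j)-G(u)$ and $\Delta_i:=D_iG(u)$. Then $D_iD_jG(u)=\Delta-\Delta_i-\Delta_j$. Since $\E(\Delta|\bX_{u\cup i})=\Delta_i$, we have $\E(\Delta\Delta_i)=\E(\Delta_i^2)$, and likewise for $j$. Thus
\[
\E\big[(D_iD_jG(u))^2\big]=V_{u\cup i\cup j}-V_{u\cup i}-V_{u\cup j}+V_u+2\E(\Delta_i\Delta_j).
\]
The sum of $\E(\Delta_i\Delta_j)$ over distinct $i,j\notin u$ is $\|A_uf\|^2-\langle f,A_uf\rangle$. Summing over $u$ with the weights $\pi_u(t)$, we obtain
\[
(1-t)\gamma(t)=(1-t)v''(t)-2v'(t)+2\sum_u\pi_u(t)\|A_uf\|^2 .
\]
We multiply by $t$ and integrate. The identity follows from
\[
\int_0^1t(1-t)v''=\int_0^1(2t-1)v',\qquad\int_0^1v'=\V(Y),\qquad\int_0^1t\pi_u=\frac{|u|+1}{p+1}\,\omega_u .
\]
The inequality follows from $\|A_uf\|^2\le\lambda_u\langle f,A_uf\rangle$ and $\sum_u\omega_u\langle f,A_uf\rangle=\V(Y)$.
\end{proof}

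\begin{proof}[Proof of Proposition \ref{pr_window}]
We have $|Z_i|\le1$, and $\bZ$ costs at most two evaluations. For all $\ell\in[1:L]$,
\begin{equation}\label{eq_c}
c_\ell\ge\max(h_{\ell-1},1/p).
\end{equation}
Since $\psi\ge2/H$, this gives $w\le8LHp$.

Fix $t$ and let $\bU$ be uniform on $[0,1]^p$. Define
\[
\xi_{i,\ell}:=\beta_i(t,h_\ell)-\beta_i(t,h_{\ell-1}),\qquad e_{i,\ell}(t):=\E(\xi_{i,\ell}^2).
\]
Let $\ell_0\ge1$ be the first level with $h_{\ell_0}\le\bar t$. Then $\xi_{i,\ell}=0$ for $\ell<\ell_0$, and $\xi_{i,\ell_0}=\beta_i(t,h_{\ell_0})$.

For $h\le\bar t$, let $\mathcal F_h$ be generated by $\bX$ and by the variables $(U_j-t)\one_{|U_j-t|>h}$. These $\sigma$-algebras increase when $h$ decreases. Given $\mathcal F_h$, the set $S_t\cap I_{t,h}$ is a uniform subset of $I_{t,h}$. So $\beta_i(t,h)=\E(D_iG(S_t)|\mathcal F_h)$. By orthogonality of martingale increments,
\begin{equation}\label{eq_pyth}
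\sum_{\ell=1}^Le_{i,\ell}(t)=\E\big[(D_iG(S_t))^2\big].
\end{equation}
Next we apply the Efron--Stein inequality to this uniform subset, conditionally on $\mathcal F_h$. As $D_jD_iG(S_t)$ does not depend on $U_j$, we get
\[
\sum_i\E\big[(D_iG(S_t)-\beta_i(t,h))^2\big]\le\frac14\sum_{i\ne j}\E\big[\one_{j\in I_{t,h}}(D_jD_iG(S_t))^2\big]=\frac h2\,\gamma(t).
\]
By orthogonality again,
\begin{equation}\label{eq_incr}
\sum_ie_{i,\ell}(t)\le\tfrac12h_{\ell-1}\gamma(t)\qquad\text{for }\ell>\ell_0 .
\end{equation}

By \eqref{eq_measure}, the procedure has $b_i=\frac14\xi_{i,\ell}\one_{i\in I_{t,h_\ell}}$. For $\ell\ge\ell_0$, the event $\{i\in I_{t,h_\ell}\}$ has probability $c_\ell$. Given this event, $(\bX,\bU_{-i})$ has its original distribution, including when $\ell=L$. Thus $16\,\E(b_i^2|t,\ell)=c_\ell e_{i,\ell}(t)$ for all $\ell$. With \eqref{eq_pyth} and \eqref{eq_owen}, this yields $\E(wb_i^2)=\theta_i$. It also yields
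\[
\sum_i\E(w^2b_i^2)=16LH\int_0^1\sum_{\ell=\ell_0}^L\frac{\max(\bar t,1/p)}{c_\ell}\sum_ie_{i,\ell}(t)\,dt .
\]
For $\ell=\ell_0$, the ratio is at most one by \eqref{eq_c}, since $h_{\ell_0-1}>\bar t$. By \eqref{eq_pyth}, these terms contribute at most $\V(Y)$ to the integral. If $\ell_0<L$, then $\bar t\ge h_{L-1}>1/(2p)$, so that $\max(\bar t,1/p)\le4t(1-t)$. By \eqref{eq_c} and \eqref{eq_incr}, each term with $\ell>\ell_0$ is then at most $2t(1-t)\gamma(t)$. Hence
\[
\sum_i\E(w^2b_i^2)\le32L^2H\Big(\V(Y)+\int_0^1t(1-t)\gamma(t)\,dt\Big),
\]
and Proposition \ref{pr_identity} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
We sum the bound of Proposition \ref{pr_squares} over $i$ and use Proposition \ref{pr_window}. The risk is at most
\[
\frac{CL^2}{N}\Big(L^2H\Lambda_\bX\V(Y)+p\,(LHp)^2\,2^{-6L}\Big).
\]
We conclude with $\max(L,H)\le C\log p$ and $2^{-6L}\le p^{-6}$.
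\end{proof}

\begin{proof}[Proof of Theorem \ref{th_special}]
\emph{Item 1.} Let $f=\sum_uf_u$ be the Hoeffding decomposition. For $h\le\bar t$,
\[
\beta_i(t,h)=\sum_{u\ni i}f_u(\bX)\prod_{j\in u\setminus i}\big(\one_{U_j<t-h}+\tfrac12\one_{j\in I_{t,h}}\big).
\]
Each factor has second moment $t-h/2$. By orthogonality of the $f_u$,
\begin{equation}\label{eq_indep}
\E\big[\beta_i(t,h)^2\big]=\sum_{u\ni i}\|f_u\|^2(t-h/2)^{|u|-1}=\E\big[(D_iG(S_{t-h/2}))^2\big].
\end{equation}
Draw $s$ with density $\psi$. If $\bar s\ge1/p$, let $h:=\bar s/2$ and $t:=s+h/2$, so that $h\le\bar t$. Otherwise, let $h:=0$ and $t:=s$, and replace one uniformly chosen coordinate of $\bU$ by $t$. In both cases, $i$ belongs to $I_{t,h}$ with probability $\max(\bar s,1/p)=1/(H\psi(s))$.

Take $O:=(s,\bX,\bU)$, $Z_i:=Z_i^{t,h}\one_{i\in I_{t,h}}$ and $w:=4H$. By \eqref{eq_measure}, \eqref{eq_indep} and \eqref{eq_owen}, we have $\E(wb_i^2)=\theta_i$, and so $\E(w^2b_i^2)=4H\theta_i$. We apply Proposition \ref{pr_squares} with $J=6L$.

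\emph{Item 2.} Let $w:=\sum_{u\subsetneq[1:p]}\omega_u=\sum_{m=1}^p1/m$. Draw $u$ with probability $\omega_u/w$, independently of $\bX$, and let $O:=(u,\bX_u)$. Given $O$, draw $\bX'$ from the distribution of $\bX$ given $\bX_u$. For each input $i$ and each of its values $a$, let $\pi_{ia}:=\PP(X_i=a|\bX_u)$ and
\[
Z_{ia}:=\pi_{ia}^{-1/2}\big(\one_{X'_i=a}-\pi_{ia}\big)f(\bX'),
\]
with $Z_{ia}:=0$ if $\pi_{ia}=0$. Then $\E(Z_{ia}^2|O)\le1$ and
\[
b_{ia}=\pi_{ia}^{1/2}\big(\E(Y|\bX_u,X_i=a)-\E(Y|\bX_u)\big).
\]
Thus $\sum_a\E(b_{ia}^2|u)=V_{u\cup i}-V_u$, and $\theta_i=\sum_a\E(wb_{ia}^2)$. Let $\widehat\theta_i:=\sum_a\widehat\mu_{ia}$. By the Cauchy--Schwarz inequality and Proposition \ref{pr_squares}, its quadratic risk is at most $CqJ^2(w\theta_i+qw^22^{-J})/N$. We take $J=\lceil2\log_2(pq)\rceil$.
\end{proof}

\section{Proof for the lower bound: Theorem \ref{th_lower}}

\subsection{Adaptive evaluations of a hierarchical Gaussian field}

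Let $\cW$ be a finite set, and let $\Pi'_1,\Pi_1,\dots,\Pi'_R,\Pi_R$ be partitions of $\cW$, each refining the previous one. Let $K_r(x,x')$ and $K'_r(x,x')$ be the indicators that $x$ and $x'$ lie in the same block of $\Pi_r$ and of $\Pi'_r$, respectively. Define
\begin{equation}\label{eq_sigma}
\Sigma:=I+\frac1R\sum_{r=1}^RK_r,\qquad\Sigma':=I+\frac1{2R}\sum_{r=1}^R(K_r+K'_r).
\end{equation}

\begin{lm}\label{lm_tree}
Let $2\le R\le N$. A deterministic algorithm observes the values $y_1,\dots,y_N$ of a centred Gaussian field at distinct points $x_1,\dots,x_N$ of $\cW$, where $x_n$ is a function of $y_1,\dots,y_{n-1}$. Let $Q$ and $Q'$ be the distributions of $(y_1,\dots,y_N)$ when the covariance is $\Sigma$ and $\Sigma'$. Then, for a universal constant $C_1\ge1$,
\[
\KL(Q'\|Q)\le C_1N\log^3N/R .
\]
\end{lm}

\begin{proof}
Fix $n\le N$. Given the past, $y_n$ has distribution $\mathcal N(m,\sigma^2)$ under $Q$ and $\mathcal N(m',\sigma'^2)$ under $Q'$. These parameters are given by the usual Kriging formulas, and both variances lie in $[1,2]$. The conditional divergence is thus at most $(m-m')^2+(\sigma^2-\sigma'^2)^2$. By the chain rule, it suffices to bound the expectation of this quantity under $Q'$ by $C\log^3N/R$.

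We identify vectors with signed measures on $\cW$. We write $\Sigma'_-$ for the restriction of $\Sigma'$ to the past points $x_1,\dots,x_{n-1}$.

\medskip
\noindent\emph{Step 1: the Kriging weights.} Write $m=\sum_{j<n}\mu_jy_j$, and let $\mu:=\sum_{j<n}\mu_j\delta_{x_j}$ and $\nu:=\delta_{x_n}-\mu$. The weights satisfy
\begin{equation}\label{eq_normal}
(\Sigma\nu)(x_j)=0\qquad\text{for }j<n .
\end{equation}
Consider the tree with root $\cW$ whose vertices at level $r\in[1:R]$ are the blocks of $\Pi_r$ that meet $\{x_1,\dots,x_n\}$. Let $b^-$ be the parent of a vertex $b$. Define $\varphi:=0$ at the root and
\[
\varphi(b):=\varphi(b^-)+\nu(b)/R .
\]
Equation \eqref{eq_normal} says that $\mu_j=\varphi(b)$ when $b$ is the leaf containing $x_j$.

Since $\nu$ is additive, the value of $\varphi$ at an internal vertex other than the root is the average of its values at the neighbours. At a leaf $b$ containing $n_b$ past points,
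\[
R\big(\varphi(b)-\varphi(b^-)\big)+n_b\varphi(b)=\one_{x_n\in b}\ge0 .
\]
A negative minimum of $\varphi$ would therefore propagate to the root. So $\varphi\ge0$ and $\mu\ge0$. Moreover, $1-\mu(\cW)$ is the sum of $R\varphi(b)$ over level $1$, so $\mu(\cW)\le1$. Finally, $|\nu(b)|\le1$ and $\varphi\le1$.

The same argument applies to $\Sigma'$, with a tree of depth $2R$. Thus $\sigma^2$ and $\sigma'^2$ are the minima over the weights of $\nu^\top\Sigma\nu$ and $\nu^\top\Sigma'\nu$, and both minimizers have total variation at most $2$. For a pair of points, $K'_r$ and $K_r$ differ for at most one $r$, so the entries of $\Sigma'-\Sigma$ lie in $[0,1/(2R)]$. Hence $|\sigma^2-\sigma'^2|\le2/R$.

\medskip
\noindent\emph{Step 2: the difference of the means.} Let $\alpha:=(\Sigma'_-)^{-1}(y_j)_{j<n}$. For a vertex $b$ at level $r\ge1$, let $\widetilde b:=b'\setminus b$, where $b'$ is the block of $\Pi'_r$ containing $b$. We have $\nu^\top\Sigma'\alpha=m'-m$, and $\nu^\top\Sigma\alpha=0$ by \eqref{eq_normal}. Therefore
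\[
m'-m=\nu^\top(\Sigma'-\Sigma)\alpha=\frac1{2R}\sum_b\nu(b)\,\alpha(\widetilde b),
\]
where the sum is over the vertices other than the root. Let $a_b:=(\one_{x_j\in\widetilde b})_{j<n}$ and
\[
\kappa_b:=a_b^\top(\Sigma'_-)^{-1}a_b,\qquad\Xi:=\max_b|\alpha(\widetilde b)|/\sqrt{\kappa_b},
\]
with $0/0=0$. The lemma follows from the two bounds
\begin{equation}\label{eq_two}
\E_{Q'}(\Xi^2)\le C\log N,\qquad\sum_b|\nu(b)|\sqrt{\kappa_b}\le C\sqrt R\log N .
\end{equation}

\medskip
\noindent\emph{Step 3: the first bound in \eqref{eq_two}.} For fixed $r\le R$ and $i,i'\le n$, consider the vector $a$ given by
\[
a_j:=\one_{j\ge i'}K'_r(x_{i'},x_j)-\one_{j\ge i}K_r(x_i,x_j),\qquad j<n .
\]
Every $a_b$ has this form: take for $i$ and $i'$ the first visits to $b$ and $b'$. Let $\Sigma'_-=\Gamma\Gamma^\top$ be the Cholesky factorization. Under $Q'$, the $j$-th coordinate of $\Gamma^{-1}(y_j)_{j<n}$ is standard Gaussian given $y_1,\dots,y_{j-1}$. The $j$-th coordinate of $\Gamma^{-1}a$ is a function of $y_1,\dots,y_{j-1}$.

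So, with $\kappa:=a^\top(\Sigma'_-)^{-1}a$, we have $\E_{Q'}\exp(s\,a^\top\alpha-s^2\kappa/2)=1$ for every real $s$. As in \cite{pena}, we integrate $s$ against the standard Gaussian density, which gives
\[
\E_{Q'}\Big[(1+\kappa)^{-1/2}\exp\Big(\frac{(a^\top\alpha)^2}{2+2\kappa}\Big)\Big]=1 .
\]
The entries of $a$ are in $\{-1,0,1\}$, the diagonal of $\Sigma'$ equals $2$, and $\Sigma'\succeq I$. So $1/2\le\kappa\le N$ whenever $a\ne0$. Summing over $(r,i,i')$, we get $\E_{Q'}\exp(\Xi^2/6)\le RN^2\sqrt{1+N}$. Jensen's inequality gives the bound.

\medskip
\noindent\emph{Step 4: two sums over the tree.} For an internal vertex $b$, let $b^*$ be its child containing $x_n$ if there is one. Otherwise, let $b^*$ be a child with the largest number of past points. We call $b^*$ the principal child, and we let $\ell_b:=\mu(b\setminus b^*)$.

Follow the path from the root to a past point. It leaves the ancestors of $x_n$ at most once, and each later step to a non-principal child at least halves the number of points. Hence
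\begin{equation}\label{eq_light}
\sum_b\ell_b\le1+\log_2N .
\end{equation}

For $b$ other than the root, let $e_b:=0$ if $\nu(b)=0$, and otherwise
\[
e_b:=\frac{\nu(b)^2}{R\max(\varphi(b),\varphi(b^-))}=|\nu(b)|\,\frac{|\varphi(b)-\varphi(b^-)|}{\max(\varphi(b),\varphi(b^-))}.
\]
If $x_n\notin b$ and $\mu(b)>0$, then $\nu(b)=-\mu(b)$ and $e_b\le\mu(b)\log(\varphi(b^-)/\varphi(b))$. Telescoping along the path to each past point, these terms sum to at most $\sum_j\mu_j\log(1/\mu_j)\le\log N$. If $x_n\in b$, then $0\le\nu(b)\le\min(1,R\varphi(b))$, so that $e_b\le\int_{\varphi(b^-)}^{\varphi(b)}\min(1/s,R)\,ds$. These terms sum to at most $1+\log R$. Hence
\begin{equation}\label{eq_energy}
\sum_be_b\le1+2\log N .
\end{equation}

\medskip
\noindent\emph{Step 5: the second bound in \eqref{eq_two}.} If $a$ is the indicator of a block of $\Pi_r$ or $\Pi'_r$ on the past points, then $\Sigma'_-\succeq aa^\top/(2R)$, so that $a^\top(\Sigma'_-)^{-1}a\le2R$. By the triangle inequality, $\kappa_b\le8R$ for all $b$. The non-principal children of a vertex $b$ thus contribute at most $\sqrt{8R}\,\ell_b$ to the sum. The principal child of the root contributes at most $\sqrt{8R}$.

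It remains to treat $b^*$ when $b$ is an internal vertex at level $r-1\ge1$. Let $\Sigma^{(r)}:=I+R^{-1}\sum_{r'\ge r}K_{r'}$, restricted to the past points. It is block diagonal along $\Pi_r$, and $\Sigma'_-\succeq\Sigma^{(r)}/2$. For $x_j\in b\setminus b^*$, equation \eqref{eq_normal} reads $(\Sigma^{(r)}\mu)(x_j)=\varphi(b)$. Since $\widetilde{b^*}$ is a union of blocks of $\Pi_r$ contained in $b\setminus b^*$, we obtain
\[
\varphi(b)\,\kappa_{b^*}\le2\varphi(b)\,a_{b^*}^\top(\Sigma^{(r)})^{-1}a_{b^*}=2\mu(\widetilde{b^*})\le2\ell_b .
\]
We distinguish two cases.
\begin{itemize}
\item If $\varphi(b^*)\le3\varphi(b)$, then $\nu(b^*)^2\le3Re_{b^*}\varphi(b)$. Thus $\nu(b^*)^2\kappa_{b^*}\le6Re_{b^*}\ell_b$.
\item If $\varphi(b^*)>3\varphi(b)$, then $\nu(b^*)>0$, so $x_n\in b^*$. Also
\[
\nu(b^*)>2R\varphi(b)\ge2\nu(b)=2\nu(b^*)-2\ell_b,
\]
so that $\nu(b^*)<2\ell_b$.
\end{itemize}
In both cases, $|\nu(b^*)|\sqrt{\kappa_{b^*}}\le C\sqrt R\,(e_{b^*}+\ell_b)$. We conclude with \eqref{eq_light} and \eqref{eq_energy}.
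\end{proof}

\subsection{Families of sets with a sharp threshold}

For a non-empty family $\cC$ of non-empty sets of indices, and independent uniform variables $U_j$, let
\[
\tau(\cC):=\max_{T\in\cC}\min_{j\in T}U_j,\qquad\phi_i(\cC):=\PP(\tau(\cC)=U_i).
\]
Thus $\tau(\cC)$ is the time from which $S_t$ meets every member of $\cC$. The vector $\phi(\cC)$ is the Shapley value of the game equal to $1$ on the sets that meet every member of $\cC$, and to $0$ on the others. The next lemma uses a random construction similar to that of \cite{talagrand}.

\begin{lm}\label{lm_cover}
Let $d$ be a large enough integer, $k:=d^2$ and $\delta:=8\log d/d$. For each $s\in[1/4,3/4]$, there is a family $\cD(s)$ of subsets of size $d$ of $\mathbb Z/k\mathbb Z$, invariant under translations, such that
\[
\PP\big(|\tau(\cD(s))-s|\ge\delta\big)\le3d^{-4}.
\]
\end{lm}

\begin{proof}
Call a subset of $\mathbb Z/k\mathbb Z$ large if it has at least $(1-s)k+d$ elements. A large set contains a uniform subset of size $d$ with probability at least $(1-s)^d$. Draw $\lceil k(1-s)^{-d}\rceil$ such subsets independently. Since $2^ke^{-k}<1$, there is an outcome for which every large set contains one of them. Let $\cD(s)$ consist of all their translates, so that $|\cD(s)|\le2k^2(1-s)^{-d}$. A union bound gives
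\[
\PP\big(\tau(\cD(s))\ge s+\delta\big)\le|\cD(s)|(1-s-\delta)^d\le2k^2e^{-\delta d}=2d^{-4}.
\]
If $\tau(\cD(s))\le s-\delta$, then $\{j:U_j>s-\delta\}$ is not large. By Hoeffding's inequality, this has probability at most $\exp(-2(8\log d-1)^2)\le d^{-4}$.
\end{proof}

\subsection{Proof of Theorem \ref{th_lower}}

We bound a Bayes risk from below, so we may assume that the algorithm is deterministic. By \eqref{eq_owen}, adding constant inputs does not change the other $\theta_i$.

Suppose first that $\Lambda$ is smaller than a universal constant $\Lambda_0$. Let $X_1$ be uniform on $[1:2N]\times\{-1,1\}$ and let the other inputs be constant. Let $f=z_as$ when $X_1=(a,s)$, where the $z_a$ are independent and uniform on $\{0,1\}$. Then $\theta_1=\sum_az_a/(2N)$. At least $N$ of the $z_a$ are never observed, so the Bayes risk is at least $1/(16N)$, which suffices.

From now on, $\Lambda\ge\Lambda_0$ with $\Lambda_0$ large. Let $d:=\lfloor\Lambda/2\rfloor$, let $k$ and $\delta$ be as in Lemma \ref{lm_cover}, and let
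\[
R:=\lfloor1/(8\delta)\rfloor,\qquad I_0:=C_1N\log^3N/R,\qquad M:=\lceil4I_0/k\rceil .
\]
We have $2\le R\le d$ and $kR\le d^3\le N$. So $k\le I_0$ and $4I_0\le kM\le5I_0$.

\medskip
\noindent\emph{Step 1: the inputs.} There are $3k+1\le\Lambda^2\le p$ active inputs, and the others are constant. One active input is labelled $0$. Then $k$ of them, called clock inputs, are indexed by $\mathbb Z/k\mathbb Z$. The last $2k$ are labelled $(j,1)$ and $(j,-1)$, for $j\in\mathbb Z/k\mathbb Z$.

Let $\cT$ be the family of non-empty sets of at most $2d$ active inputs. Let $q\ge N$ be a multiple of $M$, which will be taken large. Let $W=(W_T)_{T\in\cT}$ be uniform on $\cW:=[1:q]^\cT$, and let $X_i:=(W_T)_{T\ni i}$. By Proposition \ref{pr_examples}(4), $\Lambda_\bX\le2d\le\Lambda$. We identify the support of $\bX$ with $\cW$, and we split it into $M$ cells according to $W_{\{0\}}$ modulo $M$.

\medskip
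\noindent\emph{Step 2: nested families.} Let $s_m:=1/4+2m\delta$ for $0\le m\le2R$. For $0\le r\le R$, let $\cA_r$ consist of $\{0\}$ and of the members of $\cD(s_0),\cD(s_2),\dots,\cD(s_{2r})$, placed on the clock inputs. For $1\le r\le R$ and $z\in\{-1,1\}^k$, let $\cB_r(z)$ be the image of $\cD(s_{2r-1})$ under $j\mapsto(j,z_j)$. Define
\begin{align*}
\cC_r&:=\{T\in\cT:\ T\text{ contains a member of }\cA_r\},\\
\cC'_r(z)&:=\cC_{r-1}\cup\{T\cup T':\ T\in\cA_r,\ T'\in\cB_r(z)\}.
\end{align*}
Then $\{0\}\in\cC_{r-1}\subset\cC'_r(z)\subset\cC_r$. Moreover, $\tau(\cC_r)=\tau(\cA_r)$ and
\[
\tau(\cC'_r(z))=\max\big(\tau(\cA_{r-1}),\,\min(\tau(\cA_r),\tau(\cB_r(z)))\big).
\]
Suppose that $U_0\le1/4$ and that the time of each of the $2R+1$ copies of a family $\cD(s_m)$ is at distance less than $\delta$ from $s_m$. By Lemma \ref{lm_cover}, this has probability at least $1/5$. Then $\tau(\cA_{r-1})<\tau(\cB_r(z))<\tau(\cA_r)$, so $\tau(\cC'_r(z))$ is one of the $U_{(j,z_j)}$. By translation invariance, there are numbers $\rho_r\ge1/5$, depending on neither $j$ nor $z$, such that
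\begin{equation}\label{eq_phi}
\phi_{(j,z_j)}(\cC'_r(z))=\rho_r/k,\qquad\phi_{(j,-z_j)}(\cC'_r(z))=\phi_{(j,\pm1)}(\cC_r)=0 .
\end{equation}

\medskip
\noindent\emph{Step 3: the prior.} Let $\mathbf z=(z^1,\dots,z^M)$ be uniform on $(\{-1,1\}^k)^M$. Write $W_\cC:=(W_T)_{T\in\cC}$. For $W$ in cell $a$, let
\[
F(W):=\zeta(W)+\frac1{\sqrt{2R}}\sum_{r=1}^R\Big(\zeta_{r,a}\big(W_{\cC_r}\big)+\zeta'_{r,a}\big(W_{\cC'_r(z^a)}\big)\Big),
\]
where all the values of the functions $\zeta$, $\zeta_{r,a}$ and $\zeta'_{r,a}$ are independent standard Gaussian variables.

Given $\mathbf z$, the field $F$ has the covariance $\Sigma'$ of \eqref{eq_sigma}. Two points are in the same block of $\Pi_r$ if they agree on $\cC_r$. They are in the same block of $\Pi'_r$ if they lie in the same cell $a$ and agree on $\cC'_r(z^a)$. The matrix $\Sigma$ does not depend on $\mathbf z$.

Let $B:=4\sqrt{\log N}$ and $F_B:=\max(-B,\min(F,B))$. The model is $f:=F_B/B$ on $\cW$, and $f:=0$ elsewhere. We may assume that the algorithm chooses $N$ distinct points of $\cW$, and we let it observe the vector $y$ of the values of $F$ at these points.

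\medskip
\noindent\emph{Step 4: the Shapley effects under the prior.} We claim that, as $q\to\infty$,
\begin{equation}\label{eq_limit}
\E\|\theta(F)-\bar\theta\|^2\to0,\quad\text{where}\quad\bar\theta:=\phi(\cT)+\frac1{2RM}\sum_{r,a}\big(\phi(\cC_r)+\phi(\cC'_r(z^a))\big).
\end{equation}
Fix $\mathbf z$. Then $F$ is a linear combination of $1+2RM$ independent functions $g$: the function $\zeta$, and the functions $\zeta_{r,a}$ and $\zeta'_{r,a}$ multiplied by the indicator of cell $a$. Each is a function of some $W_\cC$.

If $u$ meets every member of $\cC$, then $P_ug=g$. Otherwise, each value of $P_ug$ is a combination of independent standard Gaussian variables, with non-negative weights at most $1/q$ and of sum at most one. So $\E\|P_ug\|^2\le1/q$. In the same way, the inner products between these functions have variance at most $2/q$. Their means are $1$ for $\|\zeta\|^2$, $1/M$ for the other squared norms, and $0$ for two distinct functions.

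So each $V_u$ converges in probability to the corresponding mixture of games, and $\theta(F)\to\bar\theta$ in probability. Since $\|\theta(F)\|\le\|F\|^2$, whose fourth moment is bounded uniformly in $q$, we obtain \eqref{eq_limit}.

Each value of $F$ has distribution $\mathcal N(0,2)$, so $\E\|F\|^4\le12$ and $\E\|F-F_B\|^4\le12e^{-B^2/4}$. By \eqref{eq_lip} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_clip}
\E\|\theta(F)-B^2\theta(f)\|^2\le48e^{-B^2/8}=48N^{-2}.
\end{equation}

The vector $\phi(\cT)$ is constant over the active inputs. So \eqref{eq_phi} gives
\[
\chi_j:=\bar\theta_{(j,1)}-\bar\theta_{(j,-1)}=\frac{\rho}{kM}\sum_{a=1}^Mz^a_j,\qquad\text{with }\rho:=\frac1{2R}\sum_r\rho_r\ge\frac1{10}.
\]
Let $\widehat\chi_j:=B^2(\widehat\theta_{(j,1)}-\widehat\theta_{(j,-1)})$, and let $\mathcal R$ be the worst-case risk of the algorithm. Fix $q$ so that the expectation in \eqref{eq_limit} is at most $2N^{-2}$. This choice does not depend on the algorithm. With \eqref{eq_clip}, we get
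\begin{equation}\label{eq_transfer}
\E\|\widehat\chi-\chi\|^2\le2\,\E\|B^2\widehat\theta-\bar\theta\|^2\le6B^4\mathcal R+300N^{-2}.
\end{equation}

\medskip
\noindent\emph{Step 5: the Bayes risk.} In Lemma \ref{lm_tree}, the distribution $Q$ does not depend on $\mathbf z$. So the mutual information satisfies $I(\mathbf z;y)\le I_0$. By Pinsker's inequality and the independence of the $z^a_j$,
\[
\sum_{a,j}\E\big[\E(z^a_j|y)^2\big]\le2\sum_{a,j}I(z^a_j;y)\le2I_0\le kM/2 .
\]
The vector $y$ determines the evaluation points. Its likelihood is a product over the cells, and the factor of cell $a$ involves only $z^a$. So $z^1,\dots,z^M$ are independent given $y$, and
\[
\E\|\widehat\chi-\chi\|^2\ge\sum_j\E\big[\V(\chi_j|y)\big]=\frac{\rho^2}{k^2M^2}\sum_{a,j}\E\big[\V(z^a_j|y)\big]\ge\frac{\rho^2}{2kM}\ge\frac1{1000I_0}.
\]
Since $N\ge\Lambda_0^3$ is large, $300N^{-2}\le1/(2000I_0)$. By \eqref{eq_transfer},
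\[
\mathcal R\ge\frac{c}{B^4I_0}\ge\frac{cR}{N\log^5N}.
\]
We conclude with $R\ge c\Lambda/\log N$. \qed

\section{Other proofs}

\begin{proof}[Proof of Proposition \ref{pr_examples}]
Let $\mathcal S$ map $(g_i)_{i\notin u}$ to $\sum_ig_i$, where $g_i$ belongs to the range of $P_{u\cup i}-P_u$. Then $A_u=\mathcal S\mathcal S^*$. So $\lambda_u$ is the best constant in
\[
\Big\|\sum_{i\notin u}g_i\Big\|^2\le\lambda_u\sum_{i\notin u}\|g_i\|^2,
\]
and it suffices to prove such an inequality conditionally on $\bX_u$. Under this conditioning, $g_i$ is a centred function of $X_i$. Suppose that the conditional distribution satisfies, for all $g$,
\begin{equation}\label{eq_tensor}
\V(g)\le\kappa\sum_{i\notin u}\E\big[\V(g|\bX_{-i})\big].
\end{equation}
For $g=\sum_ig_i$, we have $\E[\V(g|\bX_{-i})]\le\E(g_i^2)$, and so $\lambda_u\le\kappa$.

\emph{Item 1.} A product measure satisfies \eqref{eq_tensor} with $\kappa=1$, by the Efron--Stein inequality. Each term of \eqref{eq_tensor} is an infimum of $\E[(g-g')^2]$ over a class of functions $g'$. So multiplying the measure by a density multiplies $\kappa$ by at most the ratio of the bounds of this density. For the conditional densities, this ratio is at most $C_{\sup}/C_{\inf}$.

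\emph{Item 2.} The conditional densities satisfy the same bounds on the Hessian. Under these bounds, Theorem 3.1 of \cite{alz} gives $\mathrm{Ent}(g)\le\kappa\sum_i\E[\mathrm{Ent}(g|\bX_{-i})]$ for $g\ge0$, where $\mathrm{Ent}(g)=\E(g\log g)-\E(g)\log\E(g)$. Apply it to $1+\varepsilon g$, with $g$ bounded, and let $\varepsilon\to0$. This gives \eqref{eq_tensor} for bounded $g$, and then for all $g$ by density.

\emph{Item 3.} Given $\bX_u$, the other inputs are Gaussian with common correlation $r=\rho/(1+|u|\rho)\le1/(|u|+1)$. The maximal correlation of such a Gaussian pair is $r$ (Gebelein's inequality). Hence $\lambda_u\le1+(p-|u|-1)r\le p/(|u|+1)$.

\emph{Item 4.} We use the Hoeffding decomposition with respect to the $W_T$. Let $g$ belong to the component indexed by a family $\cC$. Then $P_ug=g$ if $u$ meets every member of $\cC$, and $P_ug=0$ otherwise. In the first case, $A_ug=0$. In the second case, $u$ misses some $T\in\cC$, and $P_{u\cup i}g=0$ unless $i\in T$. So $A_u$ is diagonal in this orthogonal decomposition, with eigenvalues at most $s$.
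\end{proof}

\begin{proof}[Proof of Proposition \ref{pr_generic}]
The zero estimator has risk at most one, so we may assume that the bound to be proved is smaller than one. Draw $t$ with density $1/(\pi\sqrt{t(1-t)})$. Draw $\bX'$ from the input distribution conditioned to agree with $\bX$ on $S_t$, and let
\[
Z_i:=\pi f(\bX)f(\bX')\,\frac{\one_{i\in S_t}-t}{\sqrt{t(1-t)}} .
\]
Given $t$ and $S_t=u$, the product $f(\bX)f(\bX')$ has mean $V_u+\E(Y)^2$. So $\E(Z_i)=\theta_i$ by \eqref{eq_owen}, and $\E(Z_i^2)\le\pi^2$. The mean of $\lfloor N/2\rfloor$ copies has risk at most $Cp/N$.

Let $\widetilde\theta$ be instead the coordinatewise median of the means of $\lceil8\log(pN)\rceil$ groups of equal size. With probability at least $1-1/N$, we have $\|\widetilde\theta-\theta\|_\infty\le C\sqrt{\log(pN)/N}$. Let $\widehat\theta$ be the Euclidean projection of $\widetilde\theta$ on the set of non-negative vectors of sum at most one. Then
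\[
\|\widehat\theta-\theta\|^2\le\langle\widetilde\theta-\theta,\widehat\theta-\theta\rangle\le2\|\widetilde\theta-\theta\|_\infty .
\]
Since also $\|\widehat\theta-\theta\|^2\le2$, this gives the second bound.
\end{proof}

\end{document}
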